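\documentclass[10pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbb C}\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sB}{\mathscr B}\newcommand{\sE}{\mathscr E}\newcommand{\sH}{\mathscr H}
\newcommand{\sM}{\mathscr M}\newcommand{\sS}{\mathscr S}\newcommand{\sU}{\mathscr U}
\newcommand{\sW}{\mathscr W}\newcommand{\sX}{\mathscr X}\newcommand{\sY}{\mathscr Y}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
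\newcommand{\cG}{\mathcal G}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Finite generation of the integral $K_0$ of the stack of smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the Grothendieck group $K_0(\sM_g)$ of the moduli stack of smooth complex curves is finitely generated, in every genus other than $10$, $11$ and $13$. It is a finitely generated abelian group for $2\le g\le9$. For $g=12$ and for all $g\ge14$, it contains a subgroup isomorphic to $\bC^\times$. This subgroup comes from the Jacobian of the modular curve $X_1(g-1)$ and is supported on the bielliptic locus, whose own Grothendieck group is finitely generated exactly when $X_1(g-1)$ is rational. It follows that the stack of stable curves has no full exceptional collection for $g=12$ or $g\ge14$.
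\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli stack $\sM_g$ of smooth complex curves of genus $g\ge2$ has a finite-dimensional rational Chow ring for $g\le9$, by work of Mumford, Faber, Izadi, Penev--Vakil, and Canning--Larson \cite{Mum83,Fab90,Iza95,PV15,CL24a}. Whether this finiteness persists in large genus is a question raised in the introduction of \cite{CL24a}. Much less is known about the Grothendieck ring $K_0(\sM_g)$ of vector bundles. Edidin and Hu showed that $K_0(\sM_2)$ is free of rank $18$ \cite{EH24}, and Zeng showed that the stack of smooth hyperelliptic curves has a free $K_0$ of finite rank in every genus \cite{Zen26}. We know of no result in the literature that decides finite generation of $K_0(\sM_g)$ for any $g\ge3$. In this paper, we decide it for all but three values of $g$.

\begin{theorem}\label{thm:finite}
For $2\le g\le9$, the abelian group $K_0(\sM_g)$ is finitely generated.
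\end{theorem}

This does not follow from the Chow ring computations, even after tensoring with $\bQ$. Indeed, Riemann--Roch for stacks \cite{Toe99,EG05} gives an isomorphism
\begin{equation}\label{eq:RR}
K_0(\sM_g)\otimes\bC\;\cong\;CH^\bullet(I\sM_g)\otimes\bC,
\end{equation}
and $\sM_g$ is only one component of the inertia stack $I\sM_g$. The others are moduli stacks of cyclic covers \cite{PT13}. In higher genus, they make finite generation fail. Let $J_1(n)$ be the Jacobian of the modular curve $X_1(n)$, and recall that $J_1(n)=0$ exactly when $n\le10$ or $n=12$.

\begin{theorem}\label{thm:infinite}
For every $g\ge6$, there is a homomorphism
\[
J_1(g-1)(\bC)\longrightarrow K_0(\sM_g)
\]
with finitely generated kernel. If $g=12$ or $g\ge14$, then $K_0(\sM_g)$ contains a subgroup isomorphic to $\bC^\times$. In particular, it has uncountable rank and contains elements of every finite order.
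\end{theorem}

The classes in Theorem~\ref{thm:infinite} are supported on the stack $\sB_g$ of bielliptic curves. For this stack, we obtain a complete answer.

\begin{theorem}\label{thm:bielliptic}
Let $g\ge6$. The group $K_0(\sB_g)$ is finitely generated if and only if $g\le11$ or $g=13$.
\end{theorem}

The bielliptic locus is a known source of non-tautological cycles: van Zelm proved that $[\sB_{12}]$ is not tautological on $\sM_{12}$ \cite{vZ18}. That result rests on the cusp form of weight $12$ and level one. Our classes come from cusp forms of weight two and level $g-1$, and their ordinary Chern characters vanish (Remark~\ref{rem:ch}).

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item For $2\le g\le9$, every component of $I\sM_g$ has a finite-dimensional rational Chow ring.
\item For $g=12$ and $g\ge14$, the stack $\sM_g$ has no finite stratification by quotients $[U/G]$, where $U$ is open in a representation of a linear algebraic group $G$.
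\item For $g=12$ and $g\ge14$, the derived category of the stack $\overline{\sM}_g$ has no full exceptional collection.
\end{enumerate}
\end{corollary}

Stratifications as in (2) are the basis of the computations in \cite{EH24,Zen26}. For large $g$, part (3) also follows from the existence of odd cohomology on $\overline{\sM}_g$; see \cite[Remark~1.12]{CLPW24} for $g\ge67$.

\subsection{Proof outline}
A bielliptic curve is given by a genus-one curve, a line bundle $L$ of degree $n=g-1$, and a section of $L^2$. The stack of genus-one curves with such a line bundle is a gerbe over $\sM_{1,1}$, whose relative automorphism group is Mumford's theta group. We decompose its sheaves into isotypic pieces. Each piece is a category of twisted sheaves on modular curves of level dividing $n$, which gives finite generation when these curves are rational. In the remaining cases, we show that line bundles on the modular curve survive in $K_0(\sM_g)$ by taking traces of automorphisms of bielliptic curves. The decomposition by central characters is standard \cite{Lie07,BS21}. Zeng uses it, together with evaluation at automorphisms, for hyperelliptic curves \cite[Sections~2--3]{Zen26}.

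For Theorem~\ref{thm:finite}, we stratify $\sM_g$ by special linear series, following \cite{PV15,CL24a}, and use the structure theorems of Casnati--Ekedahl and Mukai. With rational Chow groups, one may replace the locus of $d$-gonal curves by the Hurwitz stack that covers it. This step fails in $K$-theory, already for the cover $\Spec\bC\to B(\bZ/2)$, and the failure matters because an automorphism of a curve can permute its pencils. We therefore need to parametrize curves with an \emph{unordered set} of special series (Lemma~\ref{lem:configurations}). The last case is a curve of genus nine with three pencils of degree five. We show that it is defined in $(\bP^1)^3$ by the minors of a $2\times3$ matrix (Proposition~\ref{prop:determinantal}).

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects criteria for finite generation. Section~\ref{sec:bielliptic} treats bielliptic curves and proves Theorems~\ref{thm:infinite} and~\ref{thm:bielliptic}. Section~\ref{sec:series} treats curves with special linear series, and Section~\ref{sec:proof} proves Theorem~\ref{thm:finite} and Corollary~\ref{cor:main}. Section~\ref{sec:future} lists what remains open.

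\subsection*{Conventions}
We work over $\bC$. We write $G_0$ for the Grothendieck group of coherent sheaves, and apply it only to quotient stacks of finite type. It does not depend on nilpotents, so all strata and parameter spaces are given their reduced structure. For smooth stacks such as $\sM_g$, $\overline{\sM}_g$ and $\sB_g$, we have $K_0=G_0$ \cite{Tho87}. A $g^r_d$ may have base points and need not be complete. Classical facts about linear series can be found in \cite{ACGH85}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Small stacks}
We use two results of Thomason \cite{Tho87}. Pullback along a vector bundle is an isomorphism on $G_0$, and a closed substack $\sZ\subset\sX$ gives an exact localization sequence
\[
G_0(\sZ)\longrightarrow G_0(\sX)\longrightarrow G_0(\sX\smallsetminus\sZ)\longrightarrow0.
\]
Thus finite generation of $G_0$ passes to open substacks, and from the strata of a finite stratification to the whole stack.

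\begin{definition}
A stack is \emph{linear} if it is isomorphic to $[U/G]$, where $U$ is an invariant open subset of a representation of a linear algebraic group $G$. A stack $\sX$ is \emph{small} if $G_0(\sX)$ is a finitely generated module over a finitely generated subring of $K_0(\sX)$.
\end{definition}

\begin{lemma}\label{lem:small}
\leavevmode
\begin{enumerate}
\item Linear stacks are small. Open substacks of small stacks and vector bundles over small stacks are small.
\item If a Deligne--Mumford stack $\sX$ has a finite stratification by small stacks, then $G_0(\sX)$ is a finitely generated abelian group.
\end{enumerate}
\end{lemma}

\begin{proof}
The representation ring of $G$ equals that of a maximal compact subgroup, so it is a finitely generated ring \cite{Seg68}. Hence $BG$ is small, and (1) follows from Thomason's results.

For (2), we may assume that $\sX$ is small. It suffices to show that, for each vector bundle $\cV$, multiplication by $[\cV]$ on $G_0(\sX)$ satisfies a monic polynomial over $\bZ$. Choose a nonempty open substack with finite inertia and affine coarse space, and a closed point $x$ in it. The representation ring of the finite group $\Aut(x)$ is finite over $\bZ$, so $p([\cV_x])=0$ for some monic $p\in\bZ[t]$. Write $p=p_+-p_-$, where $p_\pm$ have nonnegative coefficients. The vector bundles $p_+(\cV)$ and $p_-(\cV)$ are isomorphic on $B\!\Aut(x)$. The global sections functor of our open substack is exact, so this isomorphism extends to a neighborhood $\sU$ of $x$. Therefore $p([\cV])$ maps $G_0(\sX)$ into the image of $G_0(\sX\smallsetminus\sU)$. The claim follows by noetherian induction.
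\end{proof}

\subsection{Finite morphisms}
Let $f\colon\sW\to\sX$ be a finite representable morphism of Deligne--Mumford stacks. Let $\sW^{(k)}$ be the open substack of the $k$-fold fiber product of $\sW$ over $\sX$ that parametrizes $k$ distinct points of a fiber.

\begin{lemma}\label{lem:configurations}
Suppose that $G_0([\sW^{(k)}/\Gamma])$ is finitely generated for every $k\ge1$ and every subgroup $\Gamma\subset\mathfrak S_k$. Then the image $\sZ=f(\sW)$ has finitely generated $G_0$.
\end{lemma}

\begin{proof}
Call a finite representable morphism $h\colon\sY'\to\sY$ an \emph{envelope} if it has a section over a dense open substack of every integral closed substack of $\sY$. For an envelope, $h_*$ is surjective on $G_0$. Indeed, let $\cF$ be a coherent sheaf on an integral closed substack. Push it forward along such a section and extend the result to a coherent sheaf $\cF'$ on the preimage of that substack. Then $h_*[\cF']-[\cF]$ comes from a smaller closed substack, and noetherian induction applies.

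Let $\sS_k=\Spec_{\sZ}\bigl((f_*\cO_{\sW})^{\otimes k}\bigr)^{\mathfrak S_k}$ be the relative symmetric power. Its geometric points are the effective zero-cycles of degree $k$ on the geometric fibers of $f$. Over a dense open substack of an integral closed substack of $\sZ$, the reduced preimage in $\sW$ is finite \'etale of some degree $k$, and so it defines a section of $\sS_k$. These degrees are bounded. Hence a disjoint union of finitely many $\sS_k$ is an envelope of $\sZ$.

Stratify $\sS_k$ by the multiplicities $(k_1,\dots,k_r)$ of the cycle, and let $\Gamma\subset\mathfrak S_r$ be the stabilizer of this tuple. The map $(w_i)\mapsto\sum k_iw_i$ from $[\sW^{(r)}/\Gamma]$ to the stratum is finite and representable, with exactly one point in each geometric fiber. In characteristic zero, such a map is an envelope. Thus every stratum has finitely generated $G_0$, and the lemma follows.
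\end{proof}

\subsection{Presentations by equations}

\begin{lemma}\label{lem:equations}
Let $1\to N\to G'\to G\to1$ be an exact sequence of linear algebraic groups, with $N$ connected. Let $U$ be an invariant open subset of a representation of $G'$, and let $U\to T$ be an equivariant morphism to a reduced separated $G$-scheme of finite type. Suppose that this morphism has sections Zariski locally on $T$, and that $N$ acts simply transitively on its closed fibers. Then $[T/G]\cong[U/G']$ is linear.
\end{lemma}

\begin{proof}
The scheme $T$ is irreducible, being the image of $U$. A section over an open subset $T_0$ gives a bijective morphism from the variety $N\times T_0$ to an open subset of $U$. It is an isomorphism by Zariski's main theorem. Hence $U\to T$ is an $N$-torsor.
\end{proof}

In our applications, $T$ is open in a reduced Hilbert scheme and $U$ parametrizes equations of the curves in $T$. The spaces of sections in which these equations are chosen have constant dimension on $T$. Local sections of $U\to T$ then exist by cohomology and base change.

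\section{The $K_0$-ring of the stack of bielliptic curves}\label{sec:bielliptic}

Throughout this section, $g\ge6$ and $n=g-1$. Let $\sE_n$ be the stack of pairs $(E,L)$, where $E$ is a smooth curve of genus one and $L$ is a line bundle of degree $n$. The stack $\sB_g$ of smooth double covers $C\to E$ of genus $g$ parametrizes triples $(E,L,s)$, where $s\in H^0(E,L^2)$ has simple zeros. It is therefore open in a vector bundle over $\sE_n$. The scalar $-1\in\Aut(L)$ acts on $C$ as the bielliptic involution $\iota$.

The morphism $i\colon\sB_g\to\sM_g$ is finite, representable and unramified, because $(C,\iota)$ identifies $\sB_g$ with an open and closed substack of $I\sM_g$. By the Castelnuovo--Severi inequality, $\iota$ is unique for $g\ge6$. Thus $i$ is a closed immersion of smooth stacks. The fiber of its normal bundle $\cN$ is the $(-1)$-eigenspace of $\iota$ on $H^1(C,T_C)$.

\subsection{Isotypic decomposition}
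Taking Jacobians gives a gerbe $\sE_n\to\sM_{1,1}$ with the section $E\mapsto(E,\cO(n\cdot0))$. The relative automorphism group of this section is the theta group
\[
1\longrightarrow\Gm\longrightarrow\cG\longrightarrow E[n]\longrightarrow0,
\]
whose commutator pairing is the Weil pairing $e_n$ \cite{Mum66}. Thus $\sE_n$ is the classifying stack of $\cG$ over $\sM_{1,1}$. Its category of coherent sheaves is the direct sum of the categories $\mathsf C_w$, for $w\in\bZ$, on which $\Gm$ acts with weight $w$. Tensoring with the line bundle $\lambda=\det H^0(E,L)$ gives an equivalence $\mathsf C_w\simeq\mathsf C_{w+n}$.

Let $\sY_1(m)$ be the stack of elliptic curves with a point of exact order $m$.

\begin{proposition}\label{prop:isotypic}
Let $d=\gcd(w,n)$. The category $\mathsf C_w$ is equivalent to the category of coherent modules over an Azumaya algebra on $\coprod_{m\mid d}\sY_1(m)$.
\end{proposition}

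\begin{proof}
After replacing $w$ by $w+n$ if necessary, we may assume that $(n/d)(w/d)$ is even. Representations of $\cG$ of weight $w$ are modules over a twisted group algebra of $E[n]$ with commutator pairing $e_n^w$. This is a separable algebra on $\sM_{1,1}$, so it is Azumaya over its center. The radical of $e_n^w$ is $E[d]$. Hence the spectrum of the center parametrizes the characters of weight $w$ of the preimage $\cG_d\subset\cG$ of $E[d]$. It is a torsor under $\Hom(E[d],\Gm)\cong E[d]$.

We claim that $\gamma\mapsto\gamma^w\in\Gm$ is such a character. The commutator $c$ of two elements $\gamma,\gamma'\in\cG_d$ is the $(n/d)$-th power of a $d$-th root of unity. The elements $(\gamma\gamma')^w$ and $\gamma^w\gamma'^w$ differ by $c^{\pm w(w-1)/2}$, which equals $1$ by our parity assumption. This proves the claim. The torsor is therefore trivial, and its total space is $E[d]=\coprod_{m\mid d}\sY_1(m)$.
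\end{proof}

\begin{proposition}\label{prop:biellipticfinite}
If $n\le10$ or $n=12$, then $\sE_n$ is small and $K_0(\sB_g)$ is finitely generated.
\end{proposition}

\begin{proof}
Let $m\mid n$, so that $X_1(m)$ is rational, and let $\cA$ be an Azumaya algebra on $\sY_1(m)$. We show that the Grothendieck group of coherent $\cA$-modules is finitely generated. Each closed point supports only finitely many simple modules, so we may delete finitely many points. If $m\ge3$, we may then replace $\sY_1(m)$ by an open subset of the affine line. There $\cA$ splits by Tsen's theorem, and the group is $\bZ$.

If $m\le2$, we delete the points with extra automorphisms. What remains is a $\mu_2$-gerbe over $U=\bP^1\smallsetminus\{\text{three points}\}$, and it is isomorphic to $U\times B\mu_2$. On it, $\cA$-modules are modules over the skew group algebra $\cA\rtimes\mu_2$ on $U$. Each fiber of this algebra is a product of two matrix algebras, so it is Azumaya over an \'etale double cover of $U$. A double cover of $\bP^1$ with at most three branch points has rational components. Tsen's theorem again shows that the group is finitely generated.

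By Proposition~\ref{prop:isotypic}, each $\mathsf C_w$ has finitely generated Grothendieck group. Hence $G_0(\sE_n)$ is finitely generated over $\bZ[\lambda^{\pm1}]$, and Lemma~\ref{lem:small} applies to $\sB_g$.
\end{proof}

\subsection{Traces of automorphisms}
Since $n\ge5$, the stack $\sY_1(n)$ is a smooth affine curve $Y_1(n)$. The category $\mathsf C_0$ consists of the representations of $E[n]$, which are the sheaves on its Cartier dual $E[n]$. A line bundle $M$ on the component $Y_1(n)\subset E[n]$ thus defines a vector bundle on $\sE_n$. Let $\cV_M$ be its pullback to $\sB_g$. Its fiber at $(E,\cO(n\cdot0),s)$ is
\begin{equation}\label{eq:VM}
\bigoplus_{v\in E[n]\text{ of order }n}M_{(E,v)},
\end{equation}
and an element of $\cG$ lying over $t\in E[n]$ acts on the summand indexed by $v$ through $e_n(t,v)$.

For a smooth connected curve $T$, we have $K_0(T)=\bZ\oplus\Pic(T)$, where $\Pic(T)$ is embedded as a square-zero ideal by $M\mapsto[M]-1$. We therefore obtain a homomorphism
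\[
a\colon\Pic(Y_1(n))\longrightarrow K_0(\sM_g),
\qquad M\longmapsto i_*\bigl([\cV_M]-[\cV_{\cO}]\bigr).
\]

\begin{lemma}\label{lem:realize}
Let $E$ be an elliptic curve over an algebraically closed field of characteristic zero, let $L=\cO(n\cdot0)$, and let $t\in E[n]$ have order $m$. There is a lift $\sigma\in\cG$ of $t$ with $\sigma^m=-1$ that fixes a section of $L^2$ with simple zeros.
\end{lemma}

\begin{proof}
The $m$-th power of any lift is a scalar, so we can rescale the lift to have $\sigma^m=-1$. Then $\sigma^m$ acts trivially on $L^2$, and $L^2$ descends along the \'etale map $E\to E/\langle t\rangle$. The descended bundle has degree $2n/m\ge2$, so it has a section with simple zeros. We take the pullback of this section.
\end{proof}

\begin{proposition}\label{prop:trace}
There are a smooth connected curve $T$, a dominant morphism $p\colon T\to Y_1(n)$, and an integer $c\ge1$ such that $p^*M^{\otimes c}$ is trivial whenever $a(M)=0$.
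\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:realize} to the geometric generic elliptic curve and spread out. We obtain a smooth connected curve $T$ and a non-isotrivial elliptic curve over $T$ with $E[n]=(\bZ/n)^2$. For each $t\in(\bZ/n)^2$, we also obtain a morphism $f_t\colon T\to\sB_g$ with an automorphism $\sigma_t$ that lies over $t$ and has $\iota$ as a power. Each $v\in(\bZ/n)^2$ of order $n$ defines a dominant morphism $p_v\colon T\to Y_1(n)$.

Let $\Lambda=\bZ[e^{\pi\sqrt{-1}/n}]$. Decomposing into eigenbundles for $\sigma_t$ gives a ring homomorphism
\[
\tr_t\colon K_0(\sB_g)\longrightarrow K_0(T)\otimes\Lambda,
\qquad[\cV]\longmapsto\sum_\zeta[(f_t^*\cV)_\zeta]\otimes\zeta.
\]
Put $x_v=p_v^*M\in\Pic(T)$, and write this group additively. By \eqref{eq:VM},
\[
\tr_t\bigl([\cV_M]-[\cV_{\cO}]\bigr)=\sum_vx_v\otimes e_n(t,v)\in\Pic(T)\otimes\Lambda.
\]
Since $\iota$ acts on $\cN$ by $-1$, no eigenvalue $\zeta_j$ of $\sigma_t$ on $f_t^*\cN^\vee$ equals $1$. Hence the rank component $c_t=\prod_j(1-\zeta_j)\in\Lambda$ of $\tr_t\bigl(\sum_k(-1)^k[\wedge^k\cN^\vee]\bigr)$ is nonzero.

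Suppose that $a(M)=0$. By the self-intersection formula, $i^*i_*$ is multiplication by $\sum_k(-1)^k[\wedge^k\cN^\vee]$. Since $\Pic(T)$ has square zero, we get
\[
0=\tr_t(i^*a(M))=c_t\sum_vx_v\otimes e_n(t,v)
\qquad\text{for every }t\in(\bZ/n)^2.
\]
Choose a positive integer $c_0'$ divisible in $\Lambda$ by all the $c_t$. It is independent of $M$. Fourier inversion on $(\bZ/n)^2$ gives $n^2c_0'x_v\otimes1=0$ for every $v$. As $1$ is part of a $\bZ$-basis of $\Lambda$, we conclude that $n^2c_0'x_v=0$. We take $c=n^2c_0'$ and $p=p_v$ for any $v$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:infinite} and~\ref{thm:bielliptic}]
Compose $a$ with the restriction map $J_1(n)(\bC)\to\Pic(Y_1(n))$. Let $\overline T$ be the smooth completion of $T$. By Proposition~\ref{prop:trace}, the kernel of the composite is contained in the kernel of
\[
J_1(n)(\bC)\xrightarrow{\ c\,p^*\ }\Pic^0(\overline T)\longrightarrow\Pic(T).
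\]
The first map has finite kernel. The kernel of the second consists of classes supported on the finite set $\overline T\smallsetminus T$, so it is finitely generated. This proves the first assertion of Theorem~\ref{thm:infinite}.

If $J_1(n)\ne0$, the image is a divisible group of rank $2^{\aleph_0}$ with nonzero $\ell$-torsion for every prime $\ell$. By the structure theorem for divisible groups, it contains $\bQ/\bZ\oplus\bQ^{(2^{\aleph_0})}\cong\bC^\times$. Since $a$ factors through $K_0(\sB_g)$, that group is not finitely generated either. Together with Proposition~\ref{prop:biellipticfinite}, this proves Theorem~\ref{thm:bielliptic}.
\end{proof}

\begin{remark}\label{rem:ch}
On the finite \'etale cover of $\sB_g$ that trivializes the universal $E[n]$-torsor, the bundle $\cV_M$ is pulled back from $\sM_{1,1}$. Its rational Chern classes therefore vanish, and Grothendieck--Riemann--Roch gives $\operatorname{ch}(a(M))=0$ in $CH^\bullet(\sM_g)\otimes\bQ$. Thus Theorem~\ref{thm:infinite} says nothing about the rational Chow ring of $\sM_g$ itself.
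\end{remark}

\section{Curves with special linear series}\label{sec:series}

\subsection{Covers of the projective line}
Let $\sH_{d,g}$ be the Hurwitz stack of degree-$d$ maps from a smooth curve of genus $g\ge2$ to a smooth curve of genus zero. We impose no condition on the ramification.

\begin{proposition}\label{prop:hurwitz}
For $2\le d\le5$, the group $G_0(\sH_{d,g})$ is finitely generated.
\end{proposition}

\begin{proof}
For $d=2$, the stack is linear \cite{AV04}, and its $K_0$ is computed in \cite{Zen26}. For $d=3,4,5$, we use the theorems of Miranda, Casnati--Ekedahl, and Casnati \cite{Mir85,CE96,Cas96}, stated as equivalences of categories in \cite[Section~3]{CL24b}. They identify a cover of a genus-zero curve $P$ with the following data:
\[
\begin{array}{c|c|c}
d&\text{bundles on }P&\text{a section of}\\ \hline
3&\cE\text{ of rank }2&\Sym^3\cE\otimes\det\cE^\vee\\
4&\cE,\cF\text{ of ranks }3,2,\text{ with }\det\cF\cong\det\cE&\cF^\vee\otimes\Sym^2\cE\\
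5&\cE,\cF\text{ of ranks }4,5,\text{ with }\det\cF\cong(\det\cE)^2&\wedge^2\cF\otimes\cE\otimes\det\cE^\vee.
\end{array}
\]
The section is subject to an open condition. Since $\sH_{d,g}$ is of finite type, only finitely many splitting types occur. The splitting types determine $P$ and the data in the middle column up to isomorphism. Thus they define a locally closed substack $BG$ of the stack of such data, where $G$ is a linear algebraic group. The preimage of $BG$ in $\sH_{d,g}$ is open in the quotient of the space of sections by $G$. It is therefore linear, and Lemma~\ref{lem:small} applies.
\end{proof}

\subsection{Curves with double points}
Let $(S,L)$ be $(\bP^2,\cO(e))$ or $(\bP^1\times\bP^1,\cO(e,e))$. Let $p_a$ be the arithmetic genus of the curves in $|L|$, and put $\delta=p_a-g$. Let $V$ be the space of maps $f\colon C\to S$, where $C$ is a smooth curve of genus $g$ and $f$ is birational onto a member of $|L|$ with no point of multiplicity greater than two.

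\begin{proposition}\label{prop:double}
Suppose that $-K_S\cdot L>2\delta$, and let $G\subset\Aut(S)$ be a closed subgroup. Then $[V/G]$ has a finite stratification by small stacks.
\end{proposition}

\begin{proof}
At a double point $y^2=x^j$ of $f(C)$, the cokernel of $\cO_S\to f_*\cO_C$ is $\cO_S/(y,x^{\lfloor j/2\rfloor})$. This cokernel therefore defines a curvilinear subscheme $Z\subset S$ of length $\delta$. Let $S_Z$ be the successive blowup of the $\delta$ infinitely near points of $Z$, and write $K_{S_Z}=K_S+F$. Then $C$ embeds in $S_Z$ as a member of $|L-2F|$. Conversely, let $Z$ be any curvilinear subscheme of length $\delta$. A smooth connected member of $|L-2F|$ has genus $g$, and its image has multiplicity two at each of the $\delta$ points. It thus gives a point of $V$ with associated scheme $Z$. By adjunction,
\[
\deg\cO_C(C)=2g-2-K_S\cdot L-2\delta>2g-2.
\]
Since $S_Z$ is rational, it follows that $L-2F$ has no higher cohomology.

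For a curvilinear algebra $A$ of length $\delta$, let $H_A\subset\Hilb^\delta(S)$ be the locally closed locus of subschemes isomorphic to $\Spec A$. It is the quotient of the space of embeddings $\Spec A\to S$ by $\Aut(A)$. There are finitely many such $A$, and the surfaces $S_Z$ form a smooth family over each $H_A$. Over the open subset where the higher cohomology vanishes, the spaces $H^0(S_Z,L-2F)$ form a vector bundle. Let $P_A$ be the open subset of its projectivization that parametrizes smooth connected curves.

In a family of maps, the cokernel of $\cO_S\to f_*\cO_C$ commutes with base change. It is locally cyclic of constant length, and hence flat over the reduced space $V$. So $f\mapsto Z$ is a morphism $V\to\Hilb^\delta(S)$. Let $V_A$ be the preimage of $H_A$. The natural morphism $P_A\to V_A$ has the inverse $f\mapsto(Z,f(C))$, where the divisor $f(C)$ is defined in families by the Fitting ideal of $f_*\cO_C$. Let $\widehat G$ be the extension of $G$ by $\Gm$ that acts on $(S,L)$. We have shown that $[V_A/G]$ is open in a vector bundle over an open substack of $[H_A/\widehat G]$.

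It remains to see that $[H_A/\widehat G]$ is linear. Write $S=\prod_{j=1}^r\bP(W_j)$, with $r=1$ or $2$. The space of embeddings $\Spec A\to S$ is the quotient of an open subset $U\subset\bigoplus_jW_j\otimes A$ by $(A^\times)^r$. Let $\widetilde G$ be the extension of $\widehat G$ by $\Gm^r$ that acts linearly on $\bigoplus_jW_j$. Then $[H_A/\widehat G]$ is the quotient of $U$ by
\[
\bigl((A^\times)^r\rtimes(\widetilde G\times\Aut(A))\bigr)\big/\Gm^r,
\]
where $\Gm^r$ is embedded antidiagonally. This group acts linearly.
\end{proof}

\subsection{Bounds on the number of series}
For the rest of this section, we work in one of the following three cases. Each specifies an open substack $\sX\subset\sM_g$ and a type $g^r_d$ of linear series.
\[
\begin{array}{c|c|c|c}
\text{case}&g&\text{curves in }\sX&g^r_d\\ \hline
\mathrm{I}&7,8,9&\text{no }g^1_3\text{, not bielliptic}&g^1_4\\
\mathrm{II}&8,9&\text{no }g^1_4&g^2_7\\
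\mathrm{III}&9&\text{no }g^1_4\text{, no }g^2_7&g^1_5
\end{array}
\]
In these genera, a $g^2_6$ does not define an embedding, so it yields a $g^1_4$. It follows in all three cases that every $g^r_d$ on a curve in $\sX$ is complete and base-point-free. The next two lemmas use classical arguments, and we include proofs of the precise forms needed.

\begin{lemma}\label{lem:pencils}
In cases \textup{I} and \textup{III}, let $A_1,A_2$ be distinct pencils of degree $d$ on a curve $C$ in $\sX$.
\begin{enumerate}
\item They map $C$ birationally onto a curve of bidegree $(d,d)$ in $\bP^1\times\bP^1$ with at most double points. Moreover, $h^0(A_1A_2)=4$.
\item Let $A_3$ be a third such pencil, let $H=A_1A_2A_3$, and let $\mu\colon\bigotimes_jH^0(A_j)\to H^0(H)$ be the multiplication map. In case \textup{I}, we have $g=7$ and $H=\omega_C$, and $\mu$ is surjective. In case \textup{III}, we have $H=\omega_C(-p)$ for some $p\in C$, and $\mu$ is bijective.
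\item The curve $C$ has at most three pencils of degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The degree of the map onto its image divides $d$, and it is less than $d$ because $A_1\ne A_2$. If it were two, the image would have bidegree $(2,2)$, and $C$ would be hyperelliptic or bielliptic. So the map is birational, and $h^0(A_1A_2)\ge4$. In case I, the image has $\delta=9-g\le2$, so it has no triple point. Clifford's theorem gives $h^0(A_1A_2)\le4$. In case III, projection of the quadric $\bP^1\times\bP^1\subset\bP^3$ from a point of multiplicity at least three would give a $g^2_7$. If $h^0(A_1A_2)\ge5$, the residual series would give a $g^2_6$. Both are excluded.

(2) Let $D\in|A_1A_2A_3^{-1}|$, a divisor of degree $d$. By (1), the pencil $D+|A_3|$ is cut out by a pencil of curves of bidegree $(1,1)$. This pencil has no fixed curve, since $A_3\ne A_1,A_2$. Thus $D$ is the preimage in $C$ of a base scheme of length two. The image of $C$ has at most double points, so $\deg D\le4$, with equality only if $D$ lies over the singular points. Hence there are finitely many such $D$ in case I, and none in case III. By the base-point-free pencil trick, $\ker\mu\cong H^0(A_1A_2A_3^{-1})$.

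In case I, the rank of $\mu$ is therefore at least $7$. Since $\deg H=12$ and $g\ge7$, the bundle $H$ is special. Clifford's theorem forces $H=\omega_C$, so $g=7$ and $\mu$ is surjective. In case III, the rank is $8$. Since $\deg H=15$, Riemann--Roch gives $H=\omega_C(-p)$ and $h^0(H)=8$.

(3) By (2), a third pencil must be the moving part of the pencil $|\omega_CA_1^{-1}A_2^{-1}|$.
\end{proof}

\begin{lemma}\label{lem:nets}
In case \textup{II}, every $g^2_7$ maps $C$ birationally onto a plane septic with at most double points. If $\alpha$ and $\beta$ are two distinct such series, then $g=8$ and $\alpha\beta=\omega_C$.
\end{lemma}

\begin{proof}
The map is birational because $7$ is prime. Projection from a point of multiplicity at least three would give a $g^1_4$.

We claim that $\mu\colon H^0(\alpha)\otimes H^0(\beta)\to H^0(\alpha\beta)$ has rank at least $8$. Otherwise, its kernel contains a pencil of $3\times3$ matrices, and hence a nonzero singular matrix. This matrix has rank two, because $C$ is integral. Thus there is a base-point-free pencil in a line bundle $A$, with $\alpha=A(D_1)$ and $\beta=A(D_2)$ for effective divisors $D_1\ne D_2$. As $\deg A\ge5$, the bundle $M=A(D_1+D_2)$ has degree at most $9$.

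View $V_1=H^0(\alpha)$ and $V_2=H^0(\beta)$ as subspaces of $H^0(M)$. They share a pencil, and they are distinct because their base divisors are $D_2$ and $D_1$. So $V_1+V_2$ has dimension four. A quadratic relation among its sections would have rank three or four. The rulings of this quadric would give two pencils, possibly equal, whose degrees add up to at most $9$. This is impossible without a $g^1_4$. Hence $\Sym^2(V_1+V_2)$ injects into $H^0(M^2)$. Its subspace $V_1\cdot V_2$ has dimension $8$ and is isomorphic to the image of $\mu$. This contradiction proves the claim.

The bundle $\alpha\beta$ has degree $14$ and at least eight sections. If $g=8$, it is $\omega_C$. If $g=9$, its residual series is a $g^1_2$, which is excluded.
\end{proof}

\subsection{Symmetric presentations}
Let $\sW\to\sX$ be the locus $W^r_d$ in the relative Picard scheme. It is proper and representable over $\sX$, and it is finite by the two lemmas above. For a subgroup $\Gamma\subset\mathfrak S_k$, choosing projective frames of the linear series gives
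\[
[\sW^{(k)}/\Gamma]\;\cong\;[T_k/G],\qquad G=\PGL_{r+1}^k\rtimes\Gamma.
\]
Here $T_k$ is the space of maps $C\to(\bP^r)^k$ given by $k$ distinct series of type $g^r_d$ on a curve $C$ in $\sX$. In the next two propositions, these maps are embeddings, so $T_k$ is open in the reduced Hilbert scheme of $X=(\bP^r)^k$.

\begin{proposition}\label{prop:ci}
The stack $[T_k/G]$ is linear in case \textup{I} with $(g,k)=(7,3)$, and in case \textup{II} with $(g,k)=(8,2)$.
\end{proposition}

\begin{proof}
In the first case, Lemma~\ref{lem:pencils} shows that $C\to X=(\bP^1)^3\subset\bP^7$ is the canonical embedding into a hyperplane. The corresponding surface of degree $(1,1,1)$ is integral, because no nonzero form of smaller multidegree vanishes on $C$. Forms of degree $(2,2,2)$ on this surface make up a space of dimension $27-8=19$, whereas $h^0(\omega_C^2)=18$. So a nonzero one vanishes on $C$. It cuts out a Cohen--Macaulay curve of multidegree $(4,4,4)$, which must equal $C$. Thus $C$ is the zero scheme of a section of $\cE=\cO(1,1,1)\oplus\cO(2,2,2)$.

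In the second case, we use a theorem of Ide and Mukai \cite{IM03}. If a curve of genus eight has no $g^1_4$ and has a $g^2_7$ $\alpha$ with $\alpha^2\ne\omega_C$, then $\alpha$ and $\omega_C\alpha^{-1}$ embed it in $X=\bP^2\times\bP^2$ as a complete intersection of divisors of bidegrees $(1,1)$, $(2,1)$ and $(1,2)$. By Lemma~\ref{lem:nets}, this applies to every point of $T_2$. Let $\cE$ be the sum of these three line bundles.

In both cases, the Koszul resolution shows that a form vanishing on $C$, of the same multidegree as a summand of $\cE$, lies in the ideal generated by the defining forms. Hence the connected group $N=\Aut(\cE)$ acts simply transitively on the sections of $\cE$ with zero scheme $C$. We apply Lemma~\ref{lem:equations}, where $U\subset H^0(X,\cE)$ is the open set of sections whose zero scheme is a point of $T_k$, and $G'$ is the group of automorphisms of $(X,\cE)$ lying over $G$.
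\end{proof}

On $X=(\bP^1)^3$, let $h_1,h_2,h_3$ be the classes pulled back from the three factors, and put $h=h_1+h_2+h_3$.

\begin{proposition}\label{prop:determinantal}
In case \textup{III}, every curve in $T_3$ is embedded in $X$ and is defined by the $2\times2$ minors of a matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}x_1&x_2&x_3\\u_1&u_2&u_3\end{pmatrix},
\qquad x_j\in H^0(X,\cO(h_j)),\quad u_j\in H^0(X,\cO(h+h_j)).
\end{equation}
The stack $[T_3/G]$ is linear.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pencils}, we have $H^0(X,\cO(h))=H^0(C,H)$ with $H=\omega_C(-p)$. The bundle $H$ is very ample because $C$ has no $g^1_3$, so $C$ embeds in $X$. The kernel of $H^0(A_j)\otimes H^0(H)\to H^0(HA_j)$ is $H^0(HA_j^{-1})$, of dimension four. The image thus has dimension $12=h^0(HA_j)$. Since $h^0(X,\cO(h+h_j))=12$ as well, restriction gives isomorphisms
\begin{equation}\label{eq:restriction}
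H^0(X,\cO(h+h_j))\xrightarrow{\ \sim\ }H^0(C,HA_j).
\end{equation}

Choose $x_j\ne0$ vanishing at $p$. Since $h^0(H(p))=9$, there is a rational section $\varphi$ of $H$ whose only pole is a simple pole at $p$. By \eqref{eq:restriction}, there is a unique $u_j$ restricting to $\varphi x_j$. The minors of \eqref{eq:matrix} then vanish on $C$.

The minor $x_1u_2-x_2u_1$ has degree $(2,2,1)$. It is nonzero, since otherwise $x_1$ would divide $u_1$ and $\varphi$ would be regular. It is also irreducible. Indeed, a proper factor vanishing on $C$ would have degree at most $(1,2,1)$, $(2,1,1)$, or $(2,2,0)$. The first two possibilities contradict \eqref{eq:restriction}, and the third contradicts Lemma~\ref{lem:pencils}(1). By symmetry, the three minors are irreducible of different degrees, so they have no common factor. They therefore define a Cohen--Macaulay curve. By Porteous' formula for $\cO\oplus\cO(-h)\to\bigoplus_j\cO(h_j)$, its class is
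\[
(h_1h_2+h_1h_3+h_2h_3)+2h^2=5(h_1h_2+h_1h_3+h_2h_3).
\]
This is the class of $C$, so the curve equals $C$.

Next we show that every matrix \eqref{eq:matrix} defining $C$ arises in this way. If $x_1=0$, then $x_2u_1$ and $x_3u_1$ vanish on $C$, and hence on $X$ by \eqref{eq:restriction}. Only one minor would remain, which is impossible. So all the $x_j$ are nonzero, and their common zero scheme is a reduced point $q\in X$. The ratios $u_j/x_j$ agree on $C$. They define a rational section $\varphi$ of $H$ with at most a simple pole at $q$ and no other pole. If $\varphi$ were regular, it would extend to $X$, and \eqref{eq:restriction} would make all the minors zero. Hence $q\in C$ and $h^0(H(q))=9$. This gives $H(q)=\omega_C$, so $q=p$.

The $x_j$ are thus determined up to scalars, and $\varphi$ is determined up to $\varphi\mapsto b\varphi+l$ with $b\in\bC^\times$ and $l\in H^0(X,\cO(h))$. So the connected group $N$ of transformations
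\[
x_j\longmapsto a_jx_j,\qquad u_j\longmapsto a_j(bu_j+lx_j)\qquad(a_j\in\bC^\times)
\]
acts simply transitively on the matrices defining $C$. The matrices whose minors define a curve form an open set, over which these curves form a flat family. Hence the set $U$ of matrices defining points of $T_3$ is open. We apply Lemma~\ref{lem:equations} to the group $G'$ of linear transformations generated by $N$ and $\GL_2^3\rtimes\Gamma$. Local sections exist because $p$, $x_j$, $\varphi$ and $u_j$ are obtained from spaces of sections of constant dimension.
\end{proof}

\begin{theorem}\label{thm:strata}
In each of the cases \textup{I}, \textup{II} and \textup{III}, the closed substack of $\sX$ of curves with a $g^r_d$ has finitely generated $G_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:configurations}, it suffices to treat the Deligne--Mumford stacks $[\sW^{(k)}/\Gamma]$. For $k=1$ in cases I and III, they are open in Hurwitz stacks, and Proposition~\ref{prop:hurwitz} applies. In the following three situations, Lemmas~\ref{lem:pencils} and~\ref{lem:nets} show that they are open in the stacks $[V/G]$ of Proposition~\ref{prop:double}.
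\[
\begin{array}{c|c|c|c|c|c}
\text{case}&k&S&L&-K_S\cdot L&2\delta\\ \hline
\mathrm I&2&\bP^1\times\bP^1&\cO(4,4)&16&\le4\\
\mathrm{II}&1&\bP^2&\cO(7)&21&\le14\\
\mathrm{III}&2&\bP^1\times\bP^1&\cO(5,5)&20&14
\end{array}
\]
The inequality $-K_S\cdot L>2\delta$ holds in each row. By the same two lemmas, the only other nonempty stacks are those of Propositions~\ref{prop:ci} and~\ref{prop:determinantal}. We conclude by Lemma~\ref{lem:small}.
\end{proof}

\section{The $K_0$-ring of $\sM_g$ for $g\le9$}\label{sec:proof}

\subsection{The open stratum}
For $6\le g\le9$, define an open substack $\sU_g\subset\sM_g$ and a homogeneous variety $X_g\subset\bP(W_g)$ for a simple adjoint group $G_g$ as follows.
\[
\begin{array}{c|c|c|c}
g&\text{curves in }\sU_g&X_g\subset\bP(W_g)&G_g\\ \hline
6&\text{no }g^1_3\text{, no }g^2_5\text{, not bielliptic}&\Gr(2,5)\subset\bP^9&\PGL_5\\
7&\text{no }g^1_4&\mathrm{OG}_+(5,10)\subset\bP^{15}&\mathrm{PSO}_{10}\\
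8&\text{no }g^2_7&\Gr(2,6)\subset\bP^{14}&\PGL_6\\
9&\text{no }g^1_5&\mathrm{LG}(3,6)\subset\bP^{13}&\mathrm{PSp}_6
\end{array}
\]

\begin{theorem}[Mukai \cite{Muk93,Muk95,Muk10}]\label{thm:mukai}
The canonical model of every curve in $\sU_g$ is a dimensionally transverse intersection of $X_g$ with a linear space $\bP^{g-1}$ and, when $g=6$, with a quadric. The embedding in $X_g$ is intrinsic to the curve: every isomorphism between two such intersections is induced by an element of $G_g$.
\end{theorem}

The last assertion expresses the uniqueness of the vector bundle that defines the embedding, and of the bilinear form when $g=7,9$. See also \cite[Section~2.1]{DK18} for $g=6$, and \cite[Section~6]{CL24a}, where the quotient presentation below is given for $g=9$.

\begin{proposition}\label{prop:open}
For $6\le g\le9$, the stack $\sU_g$ is small.
\end{proposition}

\begin{proof}
Let $P_g$ be the smooth irreducible variety of intersections as in Theorem~\ref{thm:mukai} that are curves in $\sU_g$. For $g\ge7$, it is open in $\Gr(g,W_g)$. For $g=6$, it is open in a projective bundle over an open subset of $\Gr(6,W_6)$. The fiber of this bundle consists of the quadrics on $\bP^5$ modulo the five Pl\"ucker quadrics.

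Suppose that $\gamma\in G_g$ fixes such a curve pointwise. Then $\gamma$ fixes its span $\bP^{g-1}$ pointwise. Since $X_g$ is arithmetically Cohen--Macaulay, the quadrics containing $X_g$ restrict injectively to this span. So $\gamma$ acts trivially on the projective space of these quadrics. The simple group $G_g$ acts faithfully on that space, and hence $\gamma=1$. Together with Theorem~\ref{thm:mukai}, this shows that $[P_g/G_g]\to\sU_g$ is bijective on isomorphism classes of $\bC$-points and on automorphism groups. Both stacks are smooth and irreducible, so it is an isomorphism by Zariski's main theorem.

The stack $[\Gr(g,W_g)/G_g]$ is linear. Indeed, it is the quotient of the set of injective maps in $\Hom(\bC^g,W_g)$ by the image of $\GL_g\times\widetilde G_g$, where $\widetilde G_g$ is the simply connected cover. This proves the proposition for $g\ge7$. For $g=6$, we use the linear stack $[\Gr(6,W_6)/(\GL_5/\mu_4)]$. The center of $\GL_5/\mu_4$ acts faithfully by scalars on quadrics, so $[P_6/\PGL_5]$ is open in a vector bundle over an open substack of it. To see that this stack is linear, note that it is the quotient of an open subset of $\Hom(\bC^6,W_6)$ by $(\GL_6\times\GL_5)/\mu_4$, where $\mu_4$ is embedded centrally so as to act trivially.
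\end{proof}

\subsection{The stratification}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We remove the following loci from $\sM_g$, in the order listed. Each is closed in the complement of the preceding ones.
\[
\begin{array}{c|l}
g&\text{loci removed}\\ \hline
2,3,4&g^1_2\\
5&g^1_2,\ g^1_3\\
6&g^1_2,\ g^1_3,\ \text{bielliptic},\ g^2_5\\
7&g^1_2,\ g^1_3,\ \text{bielliptic},\ g^1_4\\
8&g^1_2,\ g^1_3,\ \text{bielliptic},\ g^1_4,\ g^2_7\\
9&g^1_2,\ g^1_3,\ \text{bielliptic},\ g^1_4,\ g^2_7,\ g^1_5
\end{array}
\]
By the localization sequence, it suffices to prove finite generation of $G_0$ for each of these strata and for the open substack that remains.

A $g^1_2$ is unique, and so is a $g^1_3$ on a non-hyperelliptic curve of genus at least five. The corresponding strata are thus covered by Lemma~\ref{lem:configurations} and Proposition~\ref{prop:hurwitz}. The bielliptic stratum is covered by Proposition~\ref{prop:biellipticfinite}. The $g^2_5$ stratum in genus six consists of smooth plane quintics. The plane model is unique, so this stratum is treated by Lemma~\ref{lem:configurations} and Proposition~\ref{prop:double} with $\delta=0$. The strata defined by a $g^1_4$, a $g^2_7$, or a $g^1_5$ are covered by Theorem~\ref{thm:strata}.

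For $g=2$, nothing remains. For $g=3,4,5$, the remaining curves are canonically embedded as complete intersections of type $(4)$, $(2,3)$, and $(2,2,2)$, respectively. Their stacks are linear by Lemma~\ref{lem:equations}, as in the proof of Proposition~\ref{prop:ci}. For $6\le g\le9$, what remains is open in $\sU_g$, and Proposition~\ref{prop:open} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) follows from Theorem~\ref{thm:finite} and \eqref{eq:RR}. Part (2) follows from Theorem~\ref{thm:infinite} and Lemma~\ref{lem:small}. For (3), a full exceptional collection would make $K_0(\overline{\sM}_g)$ finitely generated. But this group surjects onto $K_0(\sM_g)$.
\end{proof}

\section{Future directions}\label{sec:future}

\begin{enumerate}
\item \emph{The three remaining genera.} We do not know whether $K_0(\sM_g)$ is finitely generated for $g=10,11,13$. By Theorem~\ref{thm:bielliptic}, the bielliptic locus gives no obstruction in these genera. A positive answer would imply that $CH^\bullet(\sM_g)\otimes\bQ$ is finite-dimensional.
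\item \emph{Ranks and torsion.} Our proof of Theorem~\ref{thm:finite} does not determine the relations among the classes supported on the strata. It would be interesting to compute the ranks, and to find the least $g$ for which $K_0(\sM_g)$ has torsion. By \cite{EH24} and Theorem~\ref{thm:infinite}, this genus lies between $3$ and $12$.
\end{enumerate}

\end{document}
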